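# Hochschild homology and cohomology of twisted Weyl algebras by reduction to weight zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of a theorem of L. Richard: the algebra of differential operators on any multiparameter quantum space has the Hochschild homology and cohomology of the ordinary Weyl algebra, and hence satisfies Poincaré duality. Only the weight-zero parts of the standard complexes contribute, and these do not depend on the parameters.

## Introduction.

Our aim is to explain why the Hochschild groups of the algebra of differential operators on a quantum affine space are independent of the quantization. Let $k$ be a field of characteristic zero and $\Lambda$ a multiplicatively antisymmetric $n\times n$ matrix. Richard [10] studies the algebras $A^\Lambda_{n,r}$ obtained by adjoining $r\le n$ twisted partial derivatives to the quantum space with parameters $\Lambda$. His main theorem ([10], Theorems 3.2.4 and 7.1) concerns the *semi-classical* case $r=n$. It says that, for every $\Lambda$, the homology $HH_*(A^\Lambda_{n,n})$ is one-dimensional and lies in degree $2n$, and that $HH_p\cong HH^{2n-p}$ for all $p$.

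The proof in [10] starts from Wambst's quantum Koszul resolution [14], whose hypotheses have to be checked. It then isolates a subcomplex by a filtration argument and compares it with the Koszul complex of the Weyl algebra through explicit coefficients. Duality needs a second calculation. One can now also obtain duality from the twisted Calabi–Yau property of Ore extensions ([8]; see [12], Theorem 1.5) and Van den Bergh's theorem [13], but this does not compute the groups. Briggs and Witherspoon [4], extending Bergh and Oppermann [3], decompose the Hochschild cohomology of a twisted tensor product into groups with twisted coefficients. Their finiteness hypotheses fail for the grading used here.

We need no resolution of $A^\Lambda_{n,n}$ beyond the standard one, and we treat homology and cohomology together. The proof consists of two observations.

(1) The natural $\mathbb Z^n$-grading of $A^\Lambda_{n,n}$ is given by inner derivations, so only weight zero contributes.

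(2) The algebra is the diagonal subalgebra of the tensor product of a quantum torus and the Weyl algebra. In weight zero the torus factors can be multiplied out, which leaves the complexes of the Weyl algebra.

Both have precedents. The homotopy behind (1) is classical ([9], §1.3), and Farinati, Solotar and Suárez-Álvarez use a reduction to weight zero for generalized Weyl algebras of rank one ([6], §2). The diagonal subalgebra in (2) is a form of the cocycle twist of [2], familiar from $\theta$-deformations [5]. The insensitivity of weight zero to such a twist is close to the description of the untwisted part of cohomology in [3]. Our contribution is to combine the two observations into a proof of Richard's theorem.

Section 1 describes the diagonal subalgebra, and Section 2 carries out the reduction. Section 3 proves the main theorem, including the classical case of the Weyl algebra. Section 4 is a supplement on which the main proof does not depend. It gives one formula for $HH_*(A^\Lambda_{n,r})$, valid for all $r$ and $\Lambda$, which also covers the free and minimal mixed cases of [10].

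# 1 Preliminaries.

Throughout, $k$ is a field of characteristic zero, $\otimes=\otimes_k$, and $e_1,\dots,e_n$ is the standard basis of $\mathbb Z^n$. The degree for a $\mathbb Z^n$-grading is called the *weight*.

For an algebra $R$ and a bimodule $M$, the Hochschild complexes are $C_p(R,M)=M\otimes R^{\otimes p}$ and $C^p(R,M)=\operatorname{Hom}_k(R^{\otimes p},M)$, with differentials

$$d(a_0,\dots,a_p)=\sum_{j=0}^{p-1}(-1)^j(a_0,\dots,a_ja_{j+1},\dots,a_p)+(-1)^p(a_pa_0,a_1,\dots,a_{p-1}),$$

$$\begin{aligned}\delta f(a_1,\dots,a_{p+1})={}&a_1f(a_2,\dots,a_{p+1})+\sum_{j=1}^{p}(-1)^jf(a_1,\dots,a_ja_{j+1},\dots,a_{p+1})\\&+(-1)^{p+1}f(a_1,\dots,a_p)a_{p+1}.\end{aligned}$$

They compute $\operatorname{Tor}^{R^e}_*(M,R)$ and $\operatorname{Ext}^*_{R^e}(R,M)$, where $R^e=R\otimes R^{op}$. We omit $M$ when $M=R$.

## 1.1 The algebras $A^\Lambda_{n,r}$.

Fix $n\ge1$, $0\le r\le n$, and $\Lambda=(\lambda_{i,j})$ with $\lambda_{i,j}\lambda_{j,i}=\lambda_{i,i}=1$. The algebra $A=A^\Lambda_{n,r}$ has generators $x_1,\dots,x_r,y_1,\dots,y_n$ and relations

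$$y_iy_j=\lambda_{i,j}y_jy_i,\qquad x_ix_j=\lambda_{i,j}x_jx_i,\qquad x_iy_j=\lambda_{i,j}^{-1}y_jx_i\ \ (i\ne j),\qquad x_iy_i-y_ix_i=1.$$

It is graded by giving $y_i$ weight $e_i$ and $x_i$ weight $-e_i$.

Let $B$ be the same algebra with all $\lambda_{i,j}=1$, and write its generators as $X_i,Y_j$. It has the usual basis of monomials $Y^\beta X^\alpha$. For $r=n$ it is the Weyl algebra $A_n(k)$.

## 1.2 Realization as a diagonal subalgebra.

Let $T$ be the quantum torus generated by $t_1^{\pm1},\dots,t_n^{\pm1}$ with $t_it_j=\lambda_{i,j}t_jt_i$. It is the direct sum of the lines $T_g=k\,t^g$, where $t^g=t_1^{g_1}\cdots t_n^{g_n}$ and $g\in\mathbb Z^n$. In particular $T_0=k$, and nonzero homogeneous elements are invertible.

**Lemma 1.2.1** *The assignment $x_i\mapsto t_i^{-1}\otimes X_i$, $y_j\mapsto t_j\otimes Y_j$ identifies $A$ with the subalgebra $\bigoplus_g T_g\otimes B_g$ of the ordinary tensor product $T\otimes B$.*

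*Proof.* The proposed images satisfy the relations of $A$, because $t_i^at_j^b=\lambda_{i,j}^{ab}t_j^bt_i^a$. Those relations show that the monomials $y^\beta x^\alpha$ span $A$. The image of $y^\beta x^\alpha$ is a nonzero multiple of $t^g\otimes Y^\beta X^\alpha$, where $g$ is its weight. These images form a basis of $\bigoplus_gT_g\otimes B_g$. □

From now on we write an element of $A_g$ as $ub$, with $0\ne u\in T_g$ and $b\in B_g$. The product is $(ub)(u'b')=(uu')(bb')$.

# 2 Reduction of the Hochschild complexes.

In this section $R$ is any $\mathbb Z^n$-graded algebra.

## 2.1 Weights of chains and cochains.

The weight of a chain $(a_0,\dots,a_p)$ with homogeneous entries is the sum of their weights. A cochain has weight $g$ if it raises weights by $g$. An arbitrary cochain is a sum $f=\sum_gf_g$ of such components. This sum may be infinite, but it is finite on each argument.

The differentials act componentwise. Hence every function $\varphi:\mathbb Z^n\to k$ defines an endomorphism $m_\varphi$ of each of the complexes $C_*(R)$ and $C^*(R)$, which multiplies the component of weight $g$ by $\varphi(g)$. We denote the weight-zero subcomplexes by $C_*(R)_0$ and $C^*(R)_0$.

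## 2.2 Inner gradings.

**Proposition 2.2.1** *Suppose there are $h_1,\dots,h_n\in R$ such that $[h_i,a]=g_ia$ for all $g\in\mathbb Z^n$ and $a\in R_g$. Then $C_*(R)_0$ computes $HH_*(R)$, and $C^*(R)_0$ computes $HH^*(R)$.*

*Proof.* For $h\in R$, insert $h$ in all positions with alternating signs:

$$s(a_0,\dots,a_p)=\sum_{j=0}^p(-1)^j(a_0,\dots,a_j,h,a_{j+1},\dots,a_p),$$

$$(sf)(a_1,\dots,a_{p-1})=\sum_{j=0}^{p-1}(-1)^jf(a_1,\dots,a_j,h,a_{j+1},\dots,a_{p-1}).$$

In $ds+sd$ and $\delta s+s\delta$, each term in which $h$ stands alone as an entry occurs twice, with opposite signs. The remaining terms give

$$(ds+sd)(a_0,\dots,a_p)=-\sum_j(a_0,\dots,[h,a_j],\dots,a_p),$$

$$\big((\delta s+s\delta)f\big)(a_1,\dots,a_p)=[h,f(a_1,\dots,a_p)]-\sum_jf(a_1,\dots,[h,a_j],\dots,a_p).$$

For $h=h_i$ these operators are $-m_{c_i}$ and $m_{c_i}$, where $c_i(g)=g_i$. So $m_{c_i}$ is null-homotopic on both complexes.

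For $g\ne0$, let $\varphi_i(g)=1/g_i$ if $g_i$ is the first nonzero coordinate of $g$, and let $\varphi_i(g)=0$ otherwise. This uses $\operatorname{char}k=0$. Put $\varphi_i(0)=0$. If $\pi$ is the projection onto weight zero, then

$$\mathrm{id}-\pi=\sum_{i=1}^n m_{c_i}m_{\varphi_i}.$$

The right side is null-homotopic, so $\pi$ is a homotopy inverse of the inclusion of the weight-zero subcomplex. □

# 3 Application to the semi-classical case ($r=n$).

## 3.1 The classical Weyl algebra.

The results of this paragraph are well known ([11], [7]). We prove them for completeness. The lemma holds for any $r$.

Let $v_1,\dots,v_N$ be the $N=n+r$ generators of $B$, and let $M$ be a $B$-bimodule. Since the commutators $[v_i,v_j]$ are scalars, the operators $D_j(m)=v_jm-mv_j$ on $M$ commute.

**Lemma 3.1.1** *The Hochschild homology and cohomology of $B$ with coefficients in $M$ are computed by the ordinary Koszul chain and cochain complexes of $D_1,\dots,D_N$. For graded $M$, the identification in homology preserves weights when the $j$-th exterior generator is given the weight of $v_j$.*

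*Proof.* The elements $\xi_j=v_j\otimes1-1\otimes v_j$ of $B^e$ commute, again because the $[v_i,v_j]$ are scalars. So $B^e$ is a right module over the polynomial ring $S=k[\xi_1,\dots,\xi_N]$.

We have $(b\otimes1)\xi^\gamma=\pm\, b\otimes v^\gamma$ modulo terms of lower degree in the second factor. Hence the map $B\otimes S\to B^e$ sending $b\otimes\xi^\gamma$ to $(b\otimes1)\xi^\gamma$ is bijective. Thus $B^e$ is free over $S$, and the multiplication map $B^e\to B$ identifies $B^e\otimes_Sk$ with $B$.

Tensoring the Koszul resolution of $k$ over $S$ with $B^e$ therefore gives a graded free resolution of $B$. Now apply $M\otimes_{B^e}-$ and $\operatorname{Hom}_{B^e}(-,M)$, where $\xi_j$ acts on $M$ as $-D_j$ and $D_j$ respectively. □

**Corollary 3.1.2** *For the Weyl algebra $B=A_n(k)$, both $HH_*(B)$ and $HH^*(B)$ are one-dimensional. They lie in degrees $2n$ and $0$ respectively.*

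*Proof.* In the basis $Y^\beta X^\alpha$ we have $[X_i,-]=\partial/\partial Y_i$ and $[Y_i,-]=-\partial/\partial X_i$. Each Koszul complex is thus a tensor product of $2n$ complexes

$$k[z]\xrightarrow{\ \pm d/dz\ }k[z].$$

This map is surjective with kernel $k$. Its source is in degree $1$ for chains and in degree $0$ for cochains. Apply the Künneth formula. □

## 3.2 Comparison in weight zero.

**Proposition 3.2.1** *There are isomorphisms of complexes $C_*(A)_0\cong C_*(B)_0$ and $C^*(B)_0\cong C^*(A)_0$.*

*Proof.* On chains and cochains of weight zero, set

$$\Phi(u_0b_0,\dots,u_pb_p)=(u_0\cdots u_p)\,(b_0,\dots,b_p),$$

$$(\Psi f)(u_1b_1,\dots,u_pb_p)=(u_1\cdots u_p)\,f(b_1,\dots,b_p).$$

In the first formula, $u_0\cdots u_p\in T_0=k$ is a scalar. In the second, the two factors on the right have the same weight, so their product lies in $A$. Both maps are bijective, because multiplication $T_g\otimes T_{g'}\to T_{g+g'}$ is an isomorphism of lines.

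Every term of $\delta(\Psi f)(u_1b_1,\dots,u_{p+1}b_{p+1})$ has the same torus factor $u_1\cdots u_{p+1}$. Hence $\delta\Psi=\Psi\delta$.

Likewise every term of $\Phi d(u_0b_0,\dots,u_pb_p)$ has the factor $u_0\cdots u_p$. This is immediate except for the last term, whose factor is

$$u_pu_0\cdots u_{p-1}=u_p(u_0\cdots u_p)u_p^{-1}=u_0\cdots u_p,$$

since $u_0\cdots u_p$ is a scalar. Hence $\Phi d=d\Phi$. □

## 3.3 Homology, cohomology and duality.

**Theorem 3.3.1** *For every $n\ge1$ and every multiplicatively antisymmetric matrix $\Lambda\in M_n(k^*)$,*

$$HH_p(A^\Lambda_{n,n})\cong\begin{cases}k&\text{if }p=2n,\\0&\text{otherwise,}\end{cases}\qquad\quad HH^p(A^\Lambda_{n,n})\cong\begin{cases}k&\text{if }p=0,\\0&\text{otherwise.}\end{cases}$$

*In particular, $HH_p(A^\Lambda_{n,n})\cong HH^{2n-p}(A^\Lambda_{n,n})$ for all $p$.*

*Proof.* For $b\in B_g$ we have $[Y_iX_i,b]=g_ib$, as one checks on generators. Since $y_ix_i=1\otimes Y_iX_i$, we also have $[y_ix_i,a]=g_ia$ for $a\in A_g$. Proposition 2.2.1 therefore applies to both $A$ and $B$. By Proposition 3.2.1, their weight-zero complexes are isomorphic. So $HH_*(A)\cong HH_*(B)$ and $HH^*(A)\cong HH^*(B)$, and Corollary 3.1.2 gives the result. □

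**Remark:** Since $HH^*(A)=k\cdot1$, the duality is realized by the cap product with any nonzero class of $HH_{2n}(A)$.

# 4 Application to arbitrary $r$.

For $r<n$ other weights can contribute, but the map $\Phi$ still computes them. For $g\in\mathbb Z^n$ put

$$\chi_i(g)=\prod_j\lambda_{i,j}^{g_j},\qquad\text{so that}\qquad t_i\,t^g\,t_i^{-1}=\chi_i(g)\,t^g.$$

Call $g$ *admissible* if $g\in\{0\}^r\times\mathbb N^{n-r}$ and $\chi_j(g)=1$ whenever $g_j>0$. For such $g$, let

$$\mu(g)=\#\{i\le r:\chi_i(g)=1\},\qquad \nu(g)=\#\{j:g_j>0\}.$$

## 4.1 A general formula.

**Theorem 4.1.1** *The weight-$g$ component of $HH_p(A^\Lambda_{n,r})$ is zero unless $g$ is admissible. For admissible $g$ its dimension is*

$$\binom{\nu(g)}{p-2\mu(g)},$$

*understood to be zero unless $0\le p-2\mu(g)\le\nu(g)$.*

*Proof.* Fix $g$. Let $\sigma$ be the automorphism of $B$ given by $\sigma(Y_j)=\chi_j(g)Y_j$ and $\sigma(X_i)=\chi_i(g)^{-1}X_i$. Let $M$ be $B$ with its left action twisted by $\sigma$.

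On chains of weight $g$, define

$$\Phi(u_0b_0,\dots,u_pb_p)=\kappa\,(b_0,\dots,b_p),\qquad\text{where }u_0\cdots u_p=\kappa\,t^g.$$

Conjugation by $u_p$ multiplies $t^g$ by the same scalar by which $\sigma$ multiplies $b_p$. So the calculation in Proposition 3.2.1 now turns the last term of $d$ into $(-1)^p\kappa\,(\sigma(b_p)b_0,b_1,\dots,b_{p-1})$. Hence $C_*(A)_g\cong C_*(B,M)_g$.

By Lemma 3.1.1 we may replace $C_*(B,M)$ by the Koszul complex of the operators $D_v(m)=\sigma(v)m-mv$, where $v$ runs through the generators of $B$. This is a tensor product of $n$ complexes, the $i$-th of which involves only the generators of index $i$. We need the homology of the $i$-th factor in weight $g_i$. Drop the index and write $\chi=\chi_i(g)$. There are three cases.

- *$i\le r$ and $\chi=1$.* By the proof of Corollary 3.1.2, the homology is a line in degree $2$. It is spanned by the product of the two exterior generators, so it has weight $0$.

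- *$i\le r$ and $\chi\ne1$* (compare [1]). Modulo terms of lower total degree,
$$D_Y^aD_X^b(1)=(\chi-1)^a(\chi^{-1}-1)^b\,Y^aX^b.$$
So $A_1(k)$ is the free $k[D_X,D_Y]$-module generated by $1$. The homology is therefore a line in degree $0$ and weight $0$.

- *$i>r$.* In negative weight the complex is zero. In weight $0$ it is a line in degree $0$. In weight $m>0$ it is $k\xrightarrow{\chi-1}k$, in degrees $1$ and $0$. This is acyclic if $\chi\ne1$, and has zero differential if $\chi=1$.

By the Künneth formula, the homology in weight $g$ vanishes unless $g$ is admissible. In that case its Poincaré polynomial is $z^{2\mu(g)}(1+z)^{\nu(g)}$. □

## 4.2 Special cases.

The weight $g=0$ always contributes one line, in degree $2r$. The other weights are easily listed in the two further situations treated in [10].

**4.2.1** *The free case.* Suppose that the $\lambda_{i,j}$ with $i<j$ are multiplicatively independent. Then $\chi_j(g)=1$ forces $g_l=0$ for all $l\ne j$. The nonzero admissible weights are therefore the $me_j$ with $j>r$ and $m\ge1$. Each has $\mu=0$ and $\nu=1$, and contributes one line in each of the degrees $0$ and $1$. These are the groups of [10], Theorem 4.4.1.

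**4.2.2** *The minimal mixed case.* Let $n=2$, $r=1$ and $\lambda=\lambda_{2,1}$. The nonzero admissible weights are the $me_2$ with $m\ge1$. Each contributes one line in each of the degrees $2$ and $3$ if $\lambda^m=1$, and one line in each of the degrees $0$ and $1$ otherwise. As graded vector spaces, these are the groups of [10], Theorems 5.5.1 and 5.5.2.
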